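\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{fact}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}

\title{A Short Proof of Quadratic-Time Approximation\\
  for Rooted Connectivity in Weighted Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Quanrud \cite{q21} showed that $(1+\eps)$-approximate minimum cuts
  in weighted directed graphs, rooted or global, can be found in
  $\tO(n^2/\eps^2)$ randomized time. We give a short proof for edge
  cuts that also improves the bound to $\tO(n^2/\eps)$. It rests on
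  two observations. Cuts with few vertices on the sink side barely
  change if each vertex keeps its heaviest incoming edges and receives
  the others from the root. And if a flow into a set is much larger
  than the set's in-cut, then a random unit of that flow often starts
  inside the set. We also give a shortened version of Quanrud's proof
  for vertex cuts.
\end{abstract}

\section{Introduction}

Consider a directed graph $G=(V,E)$ on $n$ vertices whose $m$ edges
carry positive weights $w$, and fix a \emph{root} $r\in V$. For
$A,B\subseteq V$, write $w(A,B)$ for the weight of the edges from $A$
to $B$. Every nonempty $T\subseteq V-r$ is the \emph{sink component}
of an \emph{$r$-cut}, of weight $\delta(T)=w(V\setminus T,T)$. The
\emph{rooted edge connectivity} is the least such weight, and the
\emph{global edge connectivity} is the least $\delta(T)$ over all
nonempty $T\subsetneq V$. In the vertex versions the weights sit on
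the vertices, and one pays for the in-neighbors of $T$ instead of the
edges entering it.

The classical bounds are $\tO(mn)$, due to Hao and Orlin \cite{ho} for
edge cuts and to Henzinger, Rao, and Gabow \cite{hrg} for vertex
cuts.\footnote{$\tO(\cdot)$ suppresses factors polylogarithmic in
  $n$. ``With high probability'' means with probability $1-n^{-c}$ for
  any desired constant $c$.} For small integer edge weights, Chekuri
and Quanrud \cite{cq} reached $\tO(n^2)$ by a tradeoff: a large sink
component is easy to hit by sampling, and a small one allows the graph
to be sparsified. Quanrud \cite{q21} carried this tradeoff to general
weights and obtained $(1+\eps)$-approximations in $\tO(n^2/\eps^2)$
time. That proof guesses the cut value, rounds the weights at random,
adds a star at the root to absorb the rounding error, takes a union
bound over all vertex sets, and analyzes a local augmenting-path
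algorithm. The version in Cen et al.\ \cite{cen} keeps the sparsifier
and, for edge cuts, uses arborescence packing.

Later algorithms are much faster on sparse graphs. Quanrud \cite{q25}
and Mosenzon \cite{mos} obtain $m^{1+o(1)}/\eps$ time for both edge
and vertex cuts. The argument of \cite{q25} is the simplest we know
of. It searches for the cut value, adds a star, and routes flow to a
batch of sampled terminals. An uncrossing lemma and a volume bound
then let it recurse on halves of the batch in contracted graphs.
Fleischmann, Li, Saranurak, and Wang \cite{flsw} find an exact minimum
edge cut in $m^{1+o(1)}$ time by repeatedly resampling an
arborescence. They draw on Edmonds' packing theorem, flow rounding,
and a cut recovery procedure from \cite{cen}. All these algorithms
since \cite{cq} call a fast maximum flow algorithm, and so does
ours. Our aim is a simpler proof of the quadratic bound of \cite{q21};
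we do not match the later bounds on sparse graphs.

\subsection{Results}

Graphs have no loops or parallel edges, and weights are positive
integers bounded by a polynomial in $n$. We assume $\eps\ge 1/n$,
since otherwise the exact algorithms of \cite{ho,hrg} are fast
enough.\footnote{Real weights with polynomially bounded ratios reduce
  to this setting. Round each up to a multiple of $\eps$ times the
  smallest weight, which changes every cut by a factor of at most
  $1+\eps$, and rescale.}

\paragraph{Edge connectivity.}
We prove the main theorem of \cite{q21} with one factor of $1/\eps$
removed.

\begin{restatable}{theorem}{EdgeThm}\label{thm:edge}
  There is a Monte Carlo algorithm that takes an edge-weighted
  directed graph and $\eps\in(0,1)$, runs in $\tO(n^2/\eps)$ time, and
  with high probability outputs a rooted (or global) edge cut of at
  most $1+\eps$ times the minimum weight.
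\end{restatable}

\paragraph{Vertex connectivity.}
We also prove the companion results of \cite{q21}, with their original
bounds. Let $\deg^+(r)$ be the number of out-neighbors of $r$.

\begin{restatable}{theorem}{VertexThm}\label{thm:vertex}
  There is a Monte Carlo algorithm that takes a vertex-weighted
  directed graph, a root $r$, and $\eps\in(0,1)$, runs in
  $\tO(m+n(n-\deg^+(r))/\eps^2)$ time, and with high probability
  outputs a vertex $r$-cut of at most $1+\eps$ times the minimum
  weight.
\end{restatable}

\begin{restatable}{corollary}{GlobalCor}\label{cor:global}
  The same guarantee can be achieved for global vertex cuts in
  $\tO(n^2/\eps^2)$ time.
\end{restatable}

Beyond the max-flow min-cut theorem, the proofs use one outside
result, the flow algorithm that \cite{q21} also uses.

\begin{fact}[{\cite[Theorem 1.4]{flow}}]\label{fact:flow}
  In a directed network with $N=O(n)$ vertices, $M$ edges, and integer
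  capacities at most $n^{O(1)}$, a maximum $(s,t)$-flow, and hence a
  minimum $(s,t)$-cut, can be computed with high probability in
  $\tO(M+N^{1.5})$ time.
\end{fact}

A maximum flow can be verified in linear time, so $O(\log n)$ attempts
make the failure probability polynomially small in $n$ even when $N$
is small. We therefore treat all flow computations as correct.

\subsection{Key ideas}

The outer loop is that of \cite{cq,q21}. If the optimal sink component
$T$ has about $k$ vertices, then $\tO(n/k)$ random vertices include
some $t\in T$. So it suffices to spend $\tO(nd)$ time on each sample,
where $d\approx k/\eps$. What changes is the work done for one sample.

The first idea is a deterministic sparsifier. Each vertex keeps its
$d$ heaviest incoming edges, and the tails of its other incoming edges
are moved to $r$. No cut gets lighter. The cut of $T$ gets only
slightly heavier, because a vertex of $T$ that is affected has kept
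many edges, at least as heavy, that already cross the cut. One flow in
this graph takes $\tO(nd+n^{1.5})$ time, which suffices for
$d\ge\sqrt n$. This is a weighted relative of the rule in \cite{cq}
that contracts vertices of large in-degree into the root.

The second idea handles $d<\sqrt n$. We grow a set $B$ from $t$ by
computing a maximum flow from $V\setminus B$ to $t$ and adding the
origin of a random unit of flow. At most $\delta(T)$ units can start
outside $T$. So either the flow value is close to $\delta(T)$ and we
have a good cut, or the new vertex has a fair chance of lying in $T$,
which has only $k$ vertices to give. Growing a local graph by repeated
flows appears in \cite{vgm}, and random path endpoints drive the local
algorithm of \cite{forster}. Charging rounds to the elements of a
small unknown set is familiar from \cite{clarkson}. We have not seen
either of our two rules in earlier work.

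The resulting proof of Theorem~\ref{thm:edge} needs no estimate of the
cut value, concentration bound, uncrossing, recursion, or
arborescences. The second idea serves only to avoid the $N^{1.5}$ term
in Fact~\ref{fact:flow}, and it can be dropped given a near-linear
flow algorithm (Remark~\ref{rem:linear}).

For vertex cuts our contribution is smaller. We keep the rounding and
the local augmenting paths of \cite{q21}, and only shorten the
analysis.

\paragraph{Organization.}
Section~\ref{sec:edge} proves Theorem~\ref{thm:edge}.
Section~\ref{sec:vertex}, which is independent of it, proves
Theorem~\ref{thm:vertex} and Corollary~\ref{cor:global}.

\section{Rooted edge connectivity}\label{sec:edge}

The three lemmas of this section take a positive integer $k$, meant to
bound the size of the sink component, and use
\[
  d=\lceil 4k/\eps\rceil .
\]
At the start, in $\tO(n^2)$ time, we store the weights in a matrix,
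sort the edges entering each vertex $v$ by weight, and record their
total $w(V,v)$.

\paragraph{Sparsification.}
Define $G_d$ as follows. Delete the edges entering $r$. At each
$v\ne r$, keep the $d$ heaviest incoming edges (all of them, if there
are fewer), and move the tail of every other incoming edge to $r$.
Merge parallel edges by adding their weights. Then $G_d$ has $O(nd)$
edges and can be built in $O(nd)$ time. Let $\delta_d$ denote its cut
weights.

\begin{lemma}\label{lem:sparse}
  Every sink component $T$ has $\delta_d(T)\ge\delta(T)$. If
  $|T|\le k$, then $\delta_d(T)\le(1+\eps)\delta(T)$.
\end{lemma}

\begin{proof}
  Since $r\notin T$, the difference $\delta_d(T)-\delta(T)$ is the
  weight of the moved edges that had both ends in $T$. Let $|T|\le k$,
  and suppose that some of these edges enter $v\in T$, the heaviest
  having weight $x$. Together they weigh at most $kx$. The $d$ edges
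  kept at $v$ each weigh at least $x$, and at least $d-k\ge k/\eps$ of
  them come from outside $T$. Hence
  $kx\le\eps\, w(V\setminus T,v)$. Now sum over $v$.
\end{proof}

\paragraph{Small sink components.}
For small $k$ we work in $G$ itself, on at most $d$ vertices at a
time.

\begin{lemma}\label{lem:small}
  Given $t\ne r$, in $\tO(nd+d^3)$ time one can find a sink component
  $X$ and a number $b\ge\delta(X)$ with the following property. If $T$
  is a sink component with $t\in T$ and $|T|\le k$, then
  $b\le(1+\eps)\delta(T)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
  Start with $B=\{t\}$ and perform $d$ rounds of the following.
  \begin{enumerate}
  \item Contract $V\setminus B$ to a source $s$ and drop the edges
    entering $s$. Compute a maximum $(s,t)$-flow $f$ and the sink side
    $X\subseteq B$ of a minimum cut, so that $\delta(X)$ equals the
    flow value $|f|$. Stop if $|f|=0$.
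  \item Pick $v\in B$ with probability $f(s,v)/|f|$, and then pick
    $u\notin B$ with probability proportional to $w(u,v)$. Add $u$ to
    $B$ unless $u=r$.
  \end{enumerate}
  Return the lightest $X$ found, with $b=\delta(X)$. Step 1 takes
  $\tO(d^2)$ time, because $|B|\le d$ and the capacity of $(s,v)$ is
  $w(V,v)-w(B,v)$. Step 2 takes $O(n)$ time.

  Fix a round, and let $p(u)$ be the probability that step 2 picks
  $u$. Divide the flow on each edge $(s,v)$ among the edges $(u,v)$
  with $u\notin B$, in proportion to their weights. This gives a
  feasible flow in $G$ in which each $u\notin B$ sends $p(u)|f|$ units
  to $t$. Whatever is sent from outside $T$ must enter $T$, so
  \[
    \bigl(1-p(T\setminus B)\bigr)\,|f|\le\delta(T).
  \]
  Call the round \emph{bad} if $|f|>(1+\eps)\delta(T)$. By the
  inequality, a bad round adds a new vertex of $T$ to $B$ with
  probability at least $\eps/(1+\eps)\ge\eps/2$, whatever happened
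  before. There are at most $k$ such additions, so the expected number
  of bad rounds is at most $2k/\eps\le d/2$. By Markov's inequality,
  with probability at least $1/2$ some round is not bad.
\end{proof}

\paragraph{Large sink components.}
For large $k$ a single flow in the sparsifier is enough.

\begin{lemma}\label{lem:large}
  The guarantee of Lemma~\ref{lem:small} can also be met in
  $\tO(nd+n^{1.5})$ time.
\end{lemma}

\begin{proof}
  Let $X$ be the sink side of a minimum $(r,t)$-cut in $G_d$, and let
  $b=\delta_d(X)$. Lemma~\ref{lem:sparse} gives
  $\delta(X)\le b\le\delta_d(T)\le(1+\eps)\delta(T)$.
\end{proof}

\paragraph{Rooted and global edge cuts.}
It remains to sample the sinks. We recall the statement.

\EdgeThm*

\begin{proof}
  For each power of two $k<2n$, draw $\Theta((n/k)\log n)$ independent
  uniform vertices $t\in V-r$. To each apply Lemma~\ref{lem:small} if
  $d<\sqrt n$, and Lemma~\ref{lem:large} otherwise. Output the set $X$
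  with the least $b$. Either kind of call takes
  $\tO(nd)=\tO(nk/\eps)$ time, so the total is $\tO(n^2/\eps)$.

  Let $T$ be an optimal sink component, and consider the $k$ with
  $k/2<|T|\le k$. With probability at least $k/(4n)$, a draw lands in
  $T$ and yields $b\le(1+\eps)\delta(T)$. With high probability some
  draw does so, and then the output has
  $\delta(X)\le(1+\eps)\delta(T)$.

  For global cuts, fix any root and run the algorithm on both $G$ and
  its reverse. If $r\in T\subsetneq V$, then $V\setminus T$ is a sink
  component of weight $\delta(T)$ in the reverse graph.
\end{proof}

\begin{remark}\label{rem:linear}
  Using Lemma~\ref{lem:large} for every $k$ reduces the problem to
  maximum flows with $O(n^2\log^2(n)/\eps)$ edges in total. With the
  almost-linear flow algorithm of \cite{ckl}, Lemma~\ref{lem:sparse}
  and sampling alone thus give $n^{2+o(1)}/\eps$ time. With an
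  $\tO(M)$-time flow algorithm they give all of
  Theorem~\ref{thm:edge}. A recent preprint \cite{nearlinear}
  announces maximum flow in near-linear time; we have not checked it
  and do not rely on it.
\end{remark}

\section{Rooted vertex connectivity}\label{sec:vertex}

Now $w$ weights the vertices. Let $N(T)$ be the set of vertices
outside $T$ that have an edge into $T$. Let $V_r$ consist of all
vertices other than $r$ and its out-neighbors. A \emph{sink component}
for $r$ is a nonempty $T\subseteq V_r$, and its vertex cut is
$N(T)$. (If $V_r$ is empty, the only $r$-cut is $V-r$, by convention.)
It suffices to find a $(1+12\eps)$-approximation for $\eps\le 1/2$.

The lemmas take positive integers $k$ and $\kappa$, meant to bound the
size of the sink component and the weight of its cut. For a large
constant $c$, set
\[
  a=\Bigl\lceil \frac{c\ln n}{\eps}\Bigr\rceil,\qquad
  \tau=\frac{\eps\kappa}{ak},\qquad
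  d=\Bigl\lceil\frac{4\kappa}{\tau}\Bigr\rceil=\tO(k/\eps^2).
\]

\paragraph{Sparsification.}
Following \cite{q21}, round each $w(v)/\tau$ up or down,
independently, to an integer $z(v)$ with mean $w(v)/\tau$. Define
\[
  g(T)=z(N(T))+a|T|.
\]

\begin{lemma}\label{lem:round}
  With high probability, every nonempty $T\subseteq V$ satisfies
  \[
    (1-\eps)\,w(N(T))\le\tau g(T)\le
    (1+\eps)\,w(N(T))+2\eps\kappa|T|/k .
  \]
  In that event, $g(T)\le d$ whenever $|T|\le k$ and
  $w(N(T))\le\kappa$.
\end{lemma}

\begin{proof}
  The variable $Z=z(N(T))$ has mean $\mu=w(N(T))/\tau$ and is a sum of
  independent variables in $[0,1]$, some of them constant. Thus
  $\mathbb{E}\,e^{\theta(Z-\mu)}\le e^{\mu(e^\theta-1-\theta)}\le
  e^{\theta^2\mu}$ for $|\theta|\le1$. Markov's inequality with
  $\theta=\pm\eps$ gives
  \[
    \Pr\bigl[\,|Z-\mu|\ge\eps\mu+a|T|\,\bigr]
    \le 2e^{-\eps a|T|}\le 2n^{-c|T|}.
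  \]
  There are at most $n^j$ sets of size $j$, so these probabilities sum
  to $O(n^{1-c})$. Outside these events,
  $(1-\eps)\mu\le g(T)\le(1+\eps)\mu+2a|T|$. Multiply by $\tau$. The
  last claim follows from $(1+3\eps)\kappa\le4\kappa\le\tau d$.
\end{proof}

In $O(m+n)$ time, and independently of the root, list for each $v$ the
set $P(v)$ of its in-neighbors $u$ with $z(u)>0$. Call $v$
\emph{blocked} if $v\notin V_r$ or $|P(v)|>d$. Build a network $H$
with a source $s$, two nodes $v^-,v^+$ for each $v\in V$, and the
following edges:
\begin{itemize}
\item $(v^-,v^+)$, of capacity $z(v)$;
\item $(s,v^-)$, of capacity $d+1$ if $v$ is blocked and $a$
  otherwise;
\item $(u^+,v^-)$, of capacity $d+1$, for each unblocked $v$ and each
  $u\in P(v)$.
\end{itemize}
Given the lists and any root, $H$ can be built in $O(nd)$ time.

\begin{lemma}\label{lem:network}
  Let $t\in V_r$. If a sink component $T\ni t$ has $g(T)\le d$, then
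  $H$ has an $(s,t^-)$-cut of capacity $g(T)$. Conversely, if $Y$ is
  the sink side of an $(s,t^-)$-cut of capacity $b\le d$, then
  $X=\{v:v^-\in Y\}$ is a sink component with $g(X)\le b$.
\end{lemma}

\begin{proof}
  Each $v\in T$ has $|P(v)|\le|T|+z(N(T))\le d$, so it is
  unblocked. Hence the sink side
  $\{v^-,v^+:v\in T\}\cup\{u^+:u\in N(T)\}$ has capacity $g(T)$.

  Conversely, no edge of capacity $d+1$ enters $Y$. So $X$, which
  contains $t$, has no blocked vertex, and $u^+\in Y$ for every
  $u\in N(X)$ with $z(u)>0$. The edges $(u^-,u^+)$ for these $u$ and
  the edges $(s,v^-)$ for $v\in X$ all enter $Y$, and their capacities
  sum to $g(X)$.
\end{proof}

\paragraph{Small and large sink components.}
The next lemma covers both ranges of $k$. Its stopping rule for the
search comes from \cite{q21}.

\begin{lemma}\label{lem:vflow}
  In $\tO(nd)$ time one can find a minimum $(s,t^-)$-cut of $H$ or
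  determine that its capacity exceeds $d$.
\end{lemma}

\begin{proof}
  If $d\ge\sqrt n$, apply Fact~\ref{fact:flow}. Otherwise augment one
  unit at a time, and give up if the flow value reaches $d+1$.
  Maintain at each node a list of its incoming residual edges of
  positive capacity. To find an augmenting path, search backward from
  $t^-$, and stop on discovering a node $v^-$ (possibly $t^-$) whose
  edge from $s$ is unsaturated. If the search finds no such node, the
  discovered nodes form the sink side of a minimum cut.

  During a search, at most $d$ edges out of $s$ are saturated. Every
  edge of $H-s$ has an end of the form $v^-$, and each $v^-$ meets at
  most $d+1$ of these edges. For every scanned edge except the last,
  that end has a saturated edge from $s$. So a search takes $O(d^2)$
  time, and all searches together take $O(d^3)=O(nd)$ time.
\end{proof}

\paragraph{Rooted and global vertex cuts.}
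We finish by sampling, first the sink alone and then the root as well.

\VertexThm*

\begin{proof}
  A graph search detects a cut of weight $0$, so assume there is
  none. For all powers of two $k<2|V_r|$ and $\kappa<2w(V)$, round the
  weights and draw $\Theta((|V_r|/k)\log n)$ independent uniform
  vertices $t\in V_r$. Apply Lemma~\ref{lem:vflow} to each. Whenever
  it finds a cut of capacity $b\le d$, record the set $X$ of
  Lemma~\ref{lem:network} with score $\tau b$. Output $N(X)$ for the
  set of least score. Each of the $O(\log^2 n)$ pairs $(k,\kappa)$
  takes $\tO(m+n|V_r|/\eps^2)$ time, and $|V_r|<n-\deg^+(r)$.

  With high probability the event of Lemma~\ref{lem:round} holds for
  every pair. Then each recorded $X$ has score at least
  $(1-\eps)w(N(X))$. Let $T$ be optimal, let $\kappa^*=w(N(T))$, and
  consider the pair with $k/2<|T|\le k$ and
  $\kappa/2<\kappa^*\le\kappa$. With high probability some draw lands
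  in $T$. Since $g(T)\le d$, it records a score of at most
  $\tau g(T)\le(1+5\eps)\kappa^*$. The output therefore weighs at most
  $\frac{1+5\eps}{1-\eps}\kappa^*\le(1+12\eps)\kappa^*$.
\end{proof}

A global vertex cut is a set whose removal leaves either a single
vertex or a graph that is not strongly connected. Sampling the root by
weight, as we do next, goes back to \cite{hrg}. Related reductions
appear in \cite{cmt,mos}, and we claim no novelty for this step.

\GlobalCor*

\begin{proof}
  The best cut that leaves a single vertex keeps the heaviest one, and
  we compare with it at the end. Cuts of weight $0$ are found by graph
  search. For the remaining cuts, let $(R,S,T)$ be a partition of $V$
  with $R,T\neq\emptyset$, no edge from $R$ to $T$, and $w(S)$
  minimum. Then $S=N(T)$. We run the algorithm on both $G$ and its
  reverse, so we may assume $w(R)\ge w(T)$.

  Use the preceding algorithm with $k<2n$ and $\Theta((n/k)\log n)$
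  draws, but choose a new root in each draw. First pick $t\in V$
  uniformly. Then pick $r$ from $U=V\setminus(\{t\}\cup N(\{t\}))$ in
  proportion to weight, skipping the draw if $U$ is empty. The
  rounding and the lists $P(v)$ do not depend on $r$. So each draw
  still takes $\tO(nd)$ time, and the total is $\tO(n^2/\eps^2)$.

  Suppose $t\in T$. Then $R\subseteq U$, and the partition
  $(U,N(\{t\}),\{t\})$ shows that $w(N(\{t\}))\ge w(S)$. Hence
  $w(U)\le w(V)-w(S)\le 2w(R)$, so $r\in R$ with probability at least
  $1/2$. In that case $T$ is a sink component for $r$ that contains
  $t$. For the correct pair $(k,\kappa)$ such a draw occurs with high
  probability, and the preceding bounds on the scores apply unchanged.
\end{proof}

\end{document}
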